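\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Her}{\mathsf{H}_N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\newtheorem{tm}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{White noise potentials, gamma processes,\\ and matrix Airy functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\part{Overview}

\section{Introduction}

\subsection{White noise potentials and their spectral measures}

The purpose of this paper is to determine the law of the spectral measure of
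the Schr\"odinger operator
$$\mathcal H=-\frac{d^2}{dx^2}+W'(x)$$
on the half-line, where $W$ is a Brownian motion. We allow $W$ to take values
in real symmetric or complex Hermitian $N\times N$ matrices. The operator then
describes a disordered wire with $N$ channels.

The scalar operator goes back to Frisch and Lloyd \cite{FL}. Its density of
states was expressed through Airy functions by Halperin \cite{Ha}, see also
\cite{FN}. Localization is proven in \cite{Mi,DL}. The exact calculations rest
on one fact: at a fixed energy, the logarithmic derivative of a solution is a
diffusion, the Riccati diffusion. Its matrix version is studied in \cite{AD}.

The spectral measure involves all energies at once. Its law is equivalent to
the joint stationary law of any number of Riccati diffusions driven by the same
noise. Correlations between two energies have been studied in the limit of weak
disorder \cite{Be,TF}. To our knowledge, the joint law has not been found, even
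for one channel.

The answer is simple. The eigenvalues, marked by their spectral weights, form
an exact Poisson process (Theorem \ref{t1}). The joint characteristic function
of the Weyl function at any number of energies is a finite product of matrix
Airy functions (Theorem \ref{t2}). Both statements hold for every $N$, with no
restriction on the energy and no limit taken.

\subsection{Band matrices}

We obtain these results from an exact formula for a discrete model. For a large
family of random band matrices, a natural boundary spectral measure is a gamma
process (Theorem \ref{t3}). The family contains the Gaussian band matrices of
every width and the Lax matrices of the Toda chain in all polynomial
generalized Gibbs ensembles. The operator $\mathcal H$ appears at the edge of
the spectrum when a parameter tends to infinity.

The closest earlier work concerns tridiagonal matrices. The spectral weights of
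the $\beta$-ensembles of Dumitriu and Edelman have a Dirichlet distribution
\cite{DE}. At high temperature, these ensembles converge to Jacobi matrices
with independent entries \cite{DS}. Nakano, Trinh, and Trinh identified the
limiting spectral measures of the classical ensembles as Dirichlet processes
\cite{NTT}. Their result includes the Gaussian case of Theorem \ref{t3} for
$N=1$. The relation between $\beta$-ensembles and the Toda chain is due to
Spohn \cite{Sp}, see also \cite{GM}.

These arguments use the explicit joint density of eigenvalues and weights of a
tridiagonal model. We use instead an integration by parts along the Toda flows,
which multiply the spectral measure by a function of the energy
\cite{Mo,Sy,DNT}. The method applies to every band width. The passage to the
edge follows an idea of \cite{ES,RRV}, extended to band matrices in \cite{BV}.

\subsection{Scope}

For $N=1$, we find the law of the full spectral measure. For $N\ge2$, the
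spectral measure is matrix valued, and we find the law of its trace. We do not
determine the joint law of the directions of the boundary vectors. We know of
no earlier conjecture for the formulas proven here.

\subsection{Plan of the paper}

Part I contains the definitions and the statements. White noise is discussed in
Section \ref{s2} and band matrices in Section \ref{s3}. Theorem \ref{t3} is
proven in Part II. In Part III, we pass to the edge of the spectrum, compute
the mean of the limiting measure, and deduce Theorems \ref{t1} and \ref{t2}.
Two consistency checks are given in the Appendix.

\section{The spectral measure of white noise}\label{s2}

\subsection{Gamma processes}

Let $\nu$ be a locally finite measure on $\R$, and let $c>0$. We write
$\mu(f)=\int f\,d\mu$. A random measure $\mu$ is a \emph{gamma process} with
mean $\nu$ and scale $c$ if
\begin{equation}\label{gam}
\Ex\, e^{-\mu(f)}=\exp\Big(-\frac1c\int\log(1+cf)\,d\nu\Big)
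\end{equation}
for all continuous $f\ge0$ of compact support. Equivalently,
$\mu=\sum w_j\delta_{E_j}$, where the pairs $(E_j,w_j)$ form a Poisson process
of intensity
$$c^{-1}\,\nu(dE)\;w^{-1}e^{-w/c}\,dw .$$
Formula \eqref{gam} then holds for all measurable $f\ge 0$. The joint cumulant
of $\mu(f_1),\dots,\mu(f_r)$ equals $(r-1)!\,c^{r-1}\nu(f_1\cdots f_r)$. If
$\nu$ is finite, then $\mu/\mu(\R)$ is the \emph{Dirichlet process} with
parameter $\nu/c$. See \cite{Ki} for these facts.

\subsection{The operator}\label{oper}

Let $\F=\R$ or $\C$, and let $\beta=1$ or $2$ accordingly. Let $\Her$ be the
Euclidean space of Hermitian $N\times N$ matrices over $\F$, with inner product
$\tr XY$. Let $W$ be a standard Brownian motion in $\Her$ with $W(0)=0$. Any
other strength of the noise is obtained by rescaling $x$. For a matrix $M$, we
put $\im M=(M-M^*)/2i$.

The equation $\mathcal H\psi=z\psi$ is defined pathwise, by means of the
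quasi-derivative $p=\psi'-W\psi$, as the system
\begin{equation}\label{sys}
\psi'=W\psi+p,\qquad p'=-(W^2+z)\psi-Wp .
\end{equation}
Let $\Theta$ and $\Phi$ be the matrix solutions for which $(\psi,p)$ equals
$(1,0)$ and $(0,1)$ at $x=0$. Almost surely, for every $z\notin\R$, no nonzero
solution with $\psi(0)=0$ is square integrable (Lemma \ref{uniq}).

Under this condition, Weyl theory \cite{We} provides the following facts.
\begin{enumerate}
\item[(i)] With the boundary condition $\psi(0)=0$, the operator $\mathcal H$
is self-adjoint on its maximal domain in $L^2(\R_+,\C^N)$.
\item[(ii)] For $z\notin\R$, there is a unique matrix $M(z)$ for which
$\Theta+\Phi M(z)$ is square integrable. It is holomorphic in $z$, satisfies
$M(\bar z)=M(z)^*$, and has positive imaginary part when $\im z>0$.
\item[(iii)] The matrix measure in the Herglotz representation of $M$ is a
spectral measure for $\mathcal H$. Its mass at $E$ is
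$\sum\psi'(0)\psi'(0)^*$, summed over an orthonormal basis of the eigenspace.
\end{enumerate}
We call $m(z)=\tr M(z)$ the \emph{Weyl function}. The measure $\mu$ in the
representation
\begin{equation}\label{herg}
m(z)=\alpha_0+\alpha_1z+\int\Big(\frac1{E-z}-\frac{E}{1+E^2}\Big)\,\mu(dE)
\end{equation}
is the \emph{spectral measure}. The \emph{weight} of an eigenvalue $E$ is
$\mu(\{E\})=\sum|\psi'(0)|^2$.

\subsection{The matrix Airy function}

Let $\gamma$ be a contour which comes from $-\infty$ parallel to the real axis
and leaves along the ray of argument $\pi/3$. Define
\begin{equation}\label{Z}
Z(z)=\int\prod_{i<j}(t_j-t_i)^\beta\;
\prod_{i=1}^N e^{2zt_i+\frac23t_i^3}\,dt_i ,
\end{equation}
where $t_1,\dots,t_N$ lie on $\gamma$ in this order. The iterated integral is
independent of the choice of $\gamma$ and is an entire function of $z$. For
$\beta=2$, it is a version of Kontsevich's matrix Airy function \cite{Ko} at a
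scalar argument. We will see that $Z$ has no zeros in the closed upper
half-plane.

\begin{tm}\label{t1}
The spectral measure $\mu$ is the gamma process with scale $\frac12$ and mean
$$\nu(dE)=\frac1{2\pi}\,\im\frac{Z'(E)}{Z(E)}\;dE .$$
In other words, the spectrum of $\mathcal H$ is pure point, and the
eigenvalues $E$ together with their weights $w$ form a Poisson process of
intensity
$$\frac1\pi\,\im\frac{Z'(E)}{Z(E)}\;dE\;\,\frac{e^{-2w}}{w}\,dw .$$
\end{tm}

In particular, the spectral data in disjoint energy windows are independent,
however close the windows may be. For $N=1$, the function $Z$ is a multiple of
$(\Ai-i\Bi)(-2^{2/3}z)$. The density of $\nu$ is then
$$\frac{2^{-1/3}}{\pi^2\,(\Ai^2+\Bi^2)(-2^{2/3}E)}\,,$$
which is Halperin's integrated density of states.

\subsection{Several energies}

Put $Z^\sharp(z)=Z(z)$ for $\im z>0$ and $Z^\sharp(z)=\overline{Z(\bar z)}$ for
$\im z<0$.

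\begin{tm}\label{t2}
Let $z_1,\dots,z_n$ be distinct non-real numbers. Let $c_1,\dots,c_n\in\C$ be
such that $f(E)=\sum_j c_j/(E-z_j)$ is real on $\R$. Define
$\zeta_1,\dots,\zeta_n$ by
$$1-\frac i2\,f(E)=\prod_{j=1}^n\frac{E-\zeta_j}{E-z_j}\,.$$
Then the $\zeta_j$ are non-real, and
$$\Ex\exp\Big(i\sum_{j=1}^n c_j\,m(z_j)\Big)=
\prod_{j=1}^n\frac{Z^\sharp(\zeta_j)}{Z^\sharp(z_j)}\,.$$
\end{tm}

The condition on $f$ says that the pairs $(z_j,c_j)$ are permuted by complex
conjugation. The sums $\sum c_jm(z_j)$ are therefore exactly the real linear
combinations of real and imaginary parts of values of $m$. Hence Theorem
\ref{t2} gives all finite dimensional distributions of the Weyl function.

\section{The spectral measure of a band matrix}\label{s3}

\subsection{The ensembles}

A \emph{band matrix} is a Hermitian matrix $H$ over $\F$ with $H_{ij}=0$ for
$|i-j|>N$. Fix $k\ge0$ and a real polynomial $V$ of degree $2d\ge2$ with
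positive leading coefficient. Let $P_n$ be the probability measure on
$n\times n$ band matrices with density proportional to
\begin{equation}\label{dens}
e^{-\tr V(H)}\prod_{i=1}^{n-N}|H_{i+N,i}|^k .
\end{equation}
As $n\to\infty$ through multiples of $2dN$, the measures $P_n$ converge to the
law $P$ of a band matrix $H=(H_{ij})_{i,j\ge1}$, which is essentially
self-adjoint (Section \ref{s4}).

For $V(t)=t^2/2$, the entries on and below the diagonal are independent. If
moreover $k=0$, then $H$ is the usual Gaussian band matrix. For $N=1$, the
measure $P$ is a generalized Gibbs ensemble of the half-infinite Toda chain.

\subsection{The boundary measure}

Let $C$ be an upper triangular $N\times N$ matrix over $\F$, independent of
$H$, with density proportional to
\begin{equation}\label{densC}
e^{-\tr C^*C}\prod_{i=1}^N|C_{ii}|^k .
\end{equation}
We also regard $C$ as a map $\C^N\to\ell^2$, by adding rows of zeros. In the
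Gaussian case, $C$ is the block which would couple $H$ to the sites
$1-N,\dots,0$. Define the \emph{boundary measure} $\sigma$ by
$$\sigma(f)=\tr C^*f(H)\,C .$$

\begin{tm}\label{t3}
For all $\beta$, $N$, $k$, and $V$, the boundary measure $\sigma$ is a gamma
process with scale $1$. Its mean has total mass
$\theta=\beta N(N+1)/4+kN/2$.
\end{tm}

For $N=1$, the matrix $C$ is a scalar and cancels upon normalization.

\begin{cor}
In each of the above generalized Gibbs ensembles of the Toda chain, the
spectral measure of the Lax matrix at the first site is a Dirichlet process.
\end{cor}

\part{Band matrices and Toda flows}

\section{The infinite volume limit}\label{s4}

We will need to know that the two ends of a long band matrix decouple. For
$V(t)=t^2/2$, the only case used in Part III, this is clear by independence.
In general, we use a transfer operator. Let $L=2dN$, and let $\Ex_n$ denote
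expectation under $P_n$.

\begin{lm}\label{trans}
As $n\to\infty$ through multiples of $L$, the joint law under $P_n$ of any
finite set of entries converges. The limit $P$ has the following properties.
\begin{enumerate}
\item[(i)] There is a constant $K$ with $\|H_{ij}\|_{L^q(P)}\le K\sqrt q$ for
all $i,j$ and $q\ge1$.
\item[(ii)] Let $F$ be a polynomial in finitely many fixed entries. Let $R$ be
a polynomial in entries at fixed positions relative to the corner $(n,n)$. Then
$\Ex_nR$ converges, and $\Ex_n[FR]\to\Ex F\cdot\lim\Ex_nR$.
\end{enumerate}
\end{lm}

\begin{proof}
Choose $c>0$ such that $V(t)-ct^2$ is bounded below. Then
$$e_l=V(H)_{ll}-c\sum_{i\ge l}|H_{il}|^2$$
is bounded below by a constant. It depends only on entries with both indices
in $[l-dN,l+dN]$.

Let $x_j$ collect the entries $H_{il}$ with $i\ge l$ and $(j-1)L<l\le jL$.
Complete the last group by dummy entries, so that all groups have the same
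shape. Let $\pi(dx)$ be the finite measure on one group whose density is
$e^{-c|x|^2}$ times the factors $|H_{l+N,l}|^k$. The sum of $e_l$ over
$jL-dN<l\le jL+dN$ is a fixed function of $(x_j,x_{j+1})$. For $n=sL$, the
measure $P_n$ is therefore proportional to
$$\kappa_-(x_1)\,\kappa(x_1,x_2)\cdots\kappa(x_{s-1},x_s)\,\kappa_+(x_s)
\prod_j\pi(dx_j),$$
where $\kappa$ and $\kappa_\pm$ are bounded and strictly positive.

Let $\mathsf K$ be the Hilbert--Schmidt operator on $L^2(\pi)$ with kernel
$\kappa$. By Jentzsch's theorem \cite[V.6]{Sc}, it has an algebraically simple
eigenvalue $\Lambda>0$, with positive left and right eigenfunctions, and all
other eigenvalues are smaller in modulus. So $(\mathsf K/\Lambda)^s$ converges
in norm to an operator of rank one. The convergence of $P_n$ and property (ii)
follow.

Since $\kappa$ is bounded, $\mathsf K$ and its adjoint map $L^2(\pi)$ boundedly
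to $L^\infty$. The law of $x_j$ under $P$ is thus at most a constant times
$\pi$, uniformly in $j$. This proves (i).
\end{proof}

Divide $H$ into blocks of size $N$. Then $H$ is block tridiagonal, with
diagonal blocks $B_n$ and invertible upper triangular blocks $A_n$ in position
$(n+1,n)$. By (i) and Fatou's lemma, $\liminf\|A_n\|<\infty$. Carleman's
condition $\sum\|A_n\|^{-1}=\infty$ holds, and therefore $H$ is essentially
self-adjoint \cite[Ch.~VII]{Bz}.

\section{Integration by parts}\label{s5}

\subsection{Overview}

Fix a real polynomial $f$ and $n\ge 2N$. We construct a vector field on the
space of pairs $(H,C)$, with $H$ of size $n$, which acts on the boundary
measure by $\dot\sigma=2f\sigma$. Its divergence telescopes. The term left at
the upper corner of $H$ is cancelled by the contribution of $C$. The term left
at the lower corner decouples by Lemma \ref{trans}.

\subsection{The vector field}

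For a Hermitian matrix $Y$, let $U(Y)$ be the upper triangular matrix with
entries $Y_{ii}$ on the diagonal and $2Y_{ij}$ above it. Put $U=U(f(H))$. The
matrix $Q=f(H)-U$ is skew-Hermitian. Define the vector field $X$ by
\begin{equation}\label{flow}
\dot H=[U,H]=[H,Q],\qquad \dot C=UC .
\end{equation}
The first equation is the Toda flow of \cite{Sy,DNT}. The expression $[H,Q]$
shows that $\dot H$ is Hermitian. The expression $[U,H]$ shows that
$\dot H_{ij}=0$ for $i-j>N$. Hence $\dot H$ is a band matrix. Likewise,
$\dot C$ is an upper triangular $N\times N$ matrix followed by rows of zeros.

\begin{lm}\label{act}
We have $X\tr V(H)=0$, and $X\sigma(\varphi)=2\,\sigma(f\varphi)$ for every
polynomial $\varphi$.
\end{lm}

\begin{proof}
The derivative of $\varphi(H)$ is $[\varphi(H),Q]$, which has trace zero.
Write $f$ and $\varphi$ for $f(H)$ and $\varphi(H)$. Since $\dot C=(f-Q)C$,
$$X\sigma(\varphi)=\tr C^*\big((f+Q)\varphi+[\varphi,Q]+\varphi(f-Q)\big)C
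=2\tr C^*f\varphi\,C .\qedhere$$
\end{proof}

\subsection{The divergence}

Write $f_i=f(H)_{ii}$.

\begin{lm}\label{dvH}
The divergence of the vector field $H\mapsto[U,H]$ on the space of $n\times n$
band matrices equals
$$\beta\sum_{0<i-j\le N}(f_i-f_j).$$
\end{lm}

\begin{proof}
Give the space of band matrices the inner product $\tr YY'$. Let $T_HY$ be the
band matrix which agrees with $[U(Y),H]$ below the diagonal, and with its real
part on the diagonal. For $i\ge j$,
\begin{equation}\label{entry}
[U(Y),H]_{ij}=\sum_{l\ge i}U(Y)_{il}H_{lj}-\sum_{l\le j}H_{il}U(Y)_{lj}.
\end{equation}
Only entries of $Y$ inside the band contribute. The band part of $f(H)$ is the
gradient of $h(H)=\tr g(H)$, where $g'=f$. So our vector field is
$T_H\nabla h(H)$. Its differential is
$$\delta\ \mapsto\ T_H\,\mathrm{Hess}\,h\,(\delta)+T_\delta\nabla h .$$

For band matrices $Y$ and $Y'$,
$$\tr\big(Y'\,T_HY\big)=\re\tr\big(U(Y')\,[U(Y),H]\big)
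=\re\tr\big(H\,[U(Y'),U(Y)]\big).$$
Thus $T_H$ is skew-symmetric. As the Hessian is symmetric, the first term of
the differential has trace zero.

By \eqref{entry}, the $(i,j)$ entry of $T_\delta\nabla h$ is
$(f_i-f_j)\delta_{ij}$ plus a combination of entries of $\delta$ further from
the diagonal. Here $\delta_{ij}$ denotes an entry of $\delta$. Each entry with
$i>j$ has $\beta$ real coordinates, and the Lemma follows.
\end{proof}

Let $\varrho$ be the product of the densities \eqref{dens} and \eqref{densC}.
Put $r_j=\beta(N+1-j)+k$ for $1\le j\le N$.

\begin{pr}\label{dvX}
We have
$$\dv X+X\log\varrho=R-2\sigma(f),\qquad R=\sum_{j=1}^N r_j\,f_{n+1-j}.$$
\end{pr}

\begin{proof}
By \eqref{entry}, $\dot H_{i+N,i}=(f_{i+N}-f_i)H_{i+N,i}$. By Lemmas \ref{act}
and \ref{dvH}, the total contribution of $H$ is
$$\beta\sum_{0<i-j\le N}(f_i-f_j)+k\sum_{i=1}^{n-N}(f_{i+N}-f_i)
=R-\sum_{j=1}^N r_jf_j .$$
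The $j$th row of $C$ has $N+1-j$ free entries, and $\dot C_{jj}=f_jC_{jj}$. So
the divergence in $C$ and the factors $|C_{jj}|^k$ together contribute
$\sum r_jf_j$. Finally, $\tr C^*C=\sigma(1)$ has derivative $2\sigma(f)$.
\end{proof}

\subsection{The proof of Theorem \ref{t3}}

Let $\varphi_1,\dots,\varphi_r$ be real polynomials, and let
$F=\prod_j\sigma(\varphi_j)$. The field $X$ is polynomial, and $\varrho$ has
Gaussian decay. The component of $X$ along an entry $h$ which carries the
factor $|h|^k$ is divisible by $h$. We may therefore integrate by parts:
$$\Ex_n[XF]=\Ex_n\big[F\,(2\sigma(f)-R)\big].$$
For large $n$, the functions $F$, $XF$, and $\sigma(f)$ are fixed polynomials
in the entries of $C$ and $H$, while $R$ is a fixed polynomial in the entries
near the lower corner. Apply Lemma \ref{trans}, and let $\tau=\Ex\sigma$ be the
mean under $P$. The case $r=0$ gives $\Ex_nR\to2\tau(f)$. The general case then
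gives
\begin{equation}\label{ward}
\Ex\Big[\sigma(f)\prod_j\sigma(\varphi_j)\Big]
=\tau(f)\,\Ex\prod_j\sigma(\varphi_j)
+\sum_j\Ex\Big[\sigma(f\varphi_j)\prod_{l\ne j}\sigma(\varphi_l)\Big].
\end{equation}

A new letter is added to a permutation either as a fixed point or directly
after one of the old letters in its cycle. Induction on $r$ thus yields
\begin{equation}\label{perm}
\Ex\prod_{j=1}^r\sigma(\varphi_j)=\sum_{s\in S_r}\ \prod_{\text{cycles $c$ of }s}
\tau\Big(\prod_{j\in c}\varphi_j\Big).
\end{equation}
These are the moments of the gamma process with mean $\tau$ and scale 1.

It remains to pass from polynomials to bounded functions. The quantity
$\tr C^*H^{2q}C$ is a sum of at most $N^3(2N+1)^{2q}$ products of $2q+2$
entries. By Lemma \ref{trans}(i) and H\"older's inequality, the moment of
$\tau$ of order $2q$ is at most $(K'q)^{q+1}$. Each side of \eqref{perm} is the
integral of $\varphi_1\otimes\dots\otimes\varphi_r$ against a finite positive
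measure on $\R^r$. The marginals of the measure on the right are multiples of
$\tau$, so it has exponential moments and is determined by its moments. Hence
\eqref{perm} holds for all bounded measurable $\varphi_j$.

For bounded $\varphi$, we have $|\sigma(\varphi)|\le\sup|\varphi|\,\tr C^*C$.
So $\sigma(\varphi)$ has an exponential moment, and its law is determined by
\eqref{perm}. This proves \eqref{gam}. The total mass of $\tau$ is
$\Ex\tr C^*C=\frac12\sum r_j=\theta$. \qed

\part{Asymptotics at the edge of the spectrum}

\section{The Weyl matrix}\label{s6}

\subsection{Uniqueness}

Every vector or matrix solution of \eqref{sys} satisfies Green's identity
\begin{equation}\label{green}
\frac{d}{dx}\,\im(\psi^*\psi')=\frac{d}{dx}\,\im(\psi^*p)=-\im z\;\psi^*\psi .
\end{equation}

\begin{lm}\label{uniq}
Almost surely, for every $z\notin\R$, a square integrable solution of
\eqref{sys} with $\psi(0)=0$ vanishes identically.
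\end{lm}

\begin{proof}
Almost surely, there are infinitely many intervals $I=[j,j+1]$ on which
$\|W-W(j)\|\le\frac12$. On such an interval, subtract $W(j)$ from $W$. This
changes $p$ but not $\psi$. Let $\|\psi\|_I$ be the norm in $L^2(I)$. The
constants below depend only on $z$.

Let $\chi$ be a fixed smooth bump function on $I$ of integral 1. The first
equation of \eqref{sys} gives $\int\chi p=-\int(\chi'+\chi W)\psi$. By the
second, the oscillation of $p$ is at most $K\|\psi\|_I+\frac12\sup_I|p|$.
Therefore $\sup_I|p|\le K'\|\psi\|_I$. The first equation then bounds
$\sup_I|\psi|$ in the same way.

If $\psi$ is square integrable, then $\im(\psi^*\psi')$ tends to zero along
these intervals. If also $\psi(0)=0$, then $\int_0^\infty|\psi|^2=0$ by
\eqref{green}.
\end{proof}

\subsection{Approximation}

Fix a path $W$ for which Lemma \ref{uniq} holds, and let $\im z>0$.

\begin{lm}\label{approx}
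Let the matrix functions $\Theta_j,\Phi_j$ converge to $\Theta,\Phi$ locally
uniformly, and let $t_j\to\infty$. Suppose the matrices $M_j$ satisfy
$$\im z\int_0^{t_j}(\Theta_j+\Phi_jM_j)^*(\Theta_j+\Phi_jM_j)\,dx\le\im M_j .$$
Then $M_j\to M(z)$.
\end{lm}

\begin{proof}
Let $e$ be a unit vector, and let $y_j=M_je$. In $L^2(0,1)$, we have
$$\|\Theta_je+\Phi_jy_j\|^2\le|y_j|/\im z .$$
Since $\Phi y\not\equiv0$ on $(0,1)$ for $y\ne0$, there is $c>0$ with
$\|\Phi_jy\|\ge c|y|$ for large $j$. So $M_j$ is bounded. For every limit point
$M$, the function $\Theta+\Phi M$ is square integrable. Hence $M=M(z)$.
\end{proof}

\subsection{The Riccati diffusion}\label{ric}

Let $\mathcal S$ be the set of matrices in $\Her\otimes\C$ with positive
definite imaginary part. Given $M_0\in\mathcal S$ and $t>0$, solve \eqref{sys}
with $\psi(t)=1$ and $\psi'(t)=M_0$. By \eqref{green},
$$\im(\psi^*\psi')(x)=\im M_0+\im z\int_x^t\psi^*\psi>0,\qquad 0\le x\le t.$$
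So $\psi$ is invertible on $[0,t]$, and $\psi'\psi^{-1}$ has positive imaginary
part. By \eqref{sys}, the derivative of $\psi'\psi^{-1}-W$ equals
$-z-(\psi'\psi^{-1})^2$. Thus $Y_s=(\psi'\psi^{-1})(t-s)$ solves
\begin{equation}\label{sde}
dY_s=(z+Y_s^2)\,ds+d\widetilde W_s,\qquad Y_0=M_0,
\end{equation}
where $\widetilde W_s=W(t-s)-W(t)$ is a standard Brownian motion.

It follows that the diffusion \eqref{sde} stays in $\mathcal S$ for all time
and depends holomorphically on $M_0$. Moreover,
$\psi\,\psi(0)^{-1}=\Theta+\Phi\,(\psi'\psi^{-1})(0)$ satisfies the hypothesis
of Lemma \ref{approx}. We conclude:

\begin{lm}\label{ergo}
For every $M_0\in\mathcal S$, the solution $Y_t$ of \eqref{sde} converges in
law to $M(z)$ as $t\to\infty$. The Weyl solution $\Psi=\Theta+\Phi M(z)$
satisfies $\im z\int_0^\infty\Psi^*\Psi\le\im M(z)$.
\end{lm}

\subsection{Large imaginary energy}

\begin{lm}\label{high}
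Let $\omega=e^{-i\pi/4}$. Almost surely, $M(iy)+\omega\sqrt y\to0$ as
$y\to+\infty$.
\end{lm}

\begin{proof}
Put $x=s/\sqrt y$ and divide $p$ by $\sqrt y$. The system \eqref{sys} keeps its
form, with $z=i$ and with $W$ replaced by $y^{-1/2}W(s/\sqrt y)$. On the
interval $0\le s\le\log y$, this function is $O(y^{-0.7})$ by the H\"older
continuity of $W$. The free solutions are $O(e^{s/\sqrt2})$. By variation of
constants and Gronwall's inequality,
\begin{align*}
\Theta&=\cosh\omega s+O(y^{-0.6}e^{s/\sqrt2}),\\
\sqrt y\,\Phi&=\omega^{-1}\sinh\omega s+O(y^{-0.6}e^{s/\sqrt2}).
\end{align*}
Let $\widetilde M=M(iy)/\sqrt y$. For $\log y-1\le s\le\log y$, we obtain
$$\Psi=\frac{e^{\omega s}}{2\omega}
\Big(\omega+\widetilde M+O\big(y^{-0.6}(1+\|\widetilde M\|)\big)\Big).$$
By Lemma \ref{ergo}, $\int\Psi^*\Psi\,ds\le\im\widetilde M$. Since
$|e^{\omega s}|$ is of order $y^{1/\sqrt2}$ on the last interval, we find
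$\|\omega+\widetilde M\|=O\big(y^{-0.6}(1+\|\widetilde M\|)\big)$. Hence
$\widetilde M$ is bounded, and $M(iy)+\omega\sqrt y=O(y^{-0.1})$.
\end{proof}

\section{From band matrices to white noise}\label{s7}

\subsection{Scaling}

Take $V(t)=t^2/2$, and let $k\to\infty$. Put
$$a=\sqrt{k/2},\qquad \eps=(4/k)^{1/3},\qquad\text{so that}\quad a^2\eps^3=2 .$$
We use the blocks $A_n,B_n$ of Section \ref{s4}, and set $A_0=C$.

Conjugate $H$, and multiply $C$ on the left, by a diagonal unitary matrix over
$\F$ which makes the diagonal entries of all $A_n$ negative. This matrix
depends only on those entries. Neither $\sigma$ nor the joint law of the other
entries is changed. Write
$$A_n=-a(1-\eps g_n),\qquad B_n=a\eps\,b_n,$$
and define
$$\xi_n=g_{n-1}+g_{n-1}^*+b_n,\qquad W_n=\xi_1+\dots+\xi_n .$$

\begin{lm}\label{donsker}
As $k\to\infty$, the pair
$(W_{\lfloor x/\eps\rfloor},\,g_{\lfloor x/\eps\rfloor})$ converges in law,
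locally uniformly in $x$, to $(W(x),0)$.
\end{lm}

\begin{proof}
We have $g_n=\sqrt{\eps/2}\,(A_n+a)$ and $b_n=\sqrt{\eps/2}\,B_n$. The diagonal
entries of $A_n+a$ have the form $a-\sqrt\Gamma$, where $\Gamma$ is a gamma
variable of shape $a^2+\beta/2$. They have mean $O(1/a)$, variance tending to
$\frac14$, and bounded fourth moments. The entries above the diagonal have
density proportional to $e^{-|h|^2}$, and $B_n$ is a standard Gaussian vector
in $\Her$.

The $\xi_n$ are therefore independent and identically distributed, with mean
$O(\eps^2)$, covariance $\eps(1+o(1))$ times the identity, and fourth moments
$O(\eps^2)$. Donsker's theorem applies. The convergence of $g$ follows from
$\Ex\|g_n\|^4=O(\eps^2)$.
\end{proof}

The two paths in Lemma \ref{donsker} determine $H$ and $C$. By Skorokhod's
theorem, we may assume that the convergence is almost sure along a sequence
$k\to\infty$.

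\subsection{Convergence of Weyl matrices}

For $\im z>0$, put $\lambda=-2a+a\eps^2z$ and
$$M_k(z)=\frac{C^*(H-\lambda)^{-1}C-a}{a\eps}\,.$$

\begin{pr}\label{conv}
Almost surely, $M_k(z)\to M(z)$ for all $z$ with $\im z>0$.
\end{pr}

\begin{proof}
Let $u_0=1$, and let $u_1,u_2,\dots$ be the blocks of $-(H-\lambda)^{-1}C$.
Then
\begin{equation}\label{eig}
A_{n-1}u_{n-1}+B_nu_n+A_n^*u_{n+1}=\lambda u_n,\qquad n\ge1 .
\end{equation}
The resolvent identity gives
\begin{equation}\label{dgreen}
\im M_k(z)=\im z\cdot\eps\sum_{n\ge1}u_n^*u_n .
\end{equation}
Put $v_n=\eps^{-1}\big((1-\eps g_n^*)u_{n+1}-u_n\big)$. Then $v_0=M_k(z)$, and
\eqref{eig} becomes
$$v_n-v_{n-1}=\xi_nu_n-\eps zu_n-g_{n-1}(u_n-u_{n-1}).$$
In terms of $p_n=v_n-W_nu_n$, we obtain the exact equations
\begin{align*}
u_n-u_{n-1}&=\eps\,\big(W_{n-1}u_{n-1}+p_{n-1}+g_{n-1}^*u_n\big),\\
p_n-p_{n-1}&=-\eps z\,u_n-(W_{n-1}+g_{n-1})(u_n-u_{n-1}).
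\end{align*}
By Lemma \ref{donsker}, the matrix which carries $(u_{n-1},p_{n-1})$ to
$(u_n,p_n)$ equals
$$1+\eps\begin{pmatrix}W(x)&1\\-W(x)^2-z&-W(x)\end{pmatrix}+o(\eps),
\qquad x=n\eps,$$
uniformly for bounded $x$. This is an Euler scheme for \eqref{sys}. The
solutions with initial values $(1,0)$ and $(0,1)$, viewed as step functions of
$x$, thus converge locally uniformly to $\Theta$ and $\Phi$. Our solution has
initial value $(1,M_k(z))$. By \eqref{dgreen}, Lemma \ref{approx} applies.
\end{proof}

\subsection{The limiting measure}

\begin{pr}\label{isgam}
The spectral measure $\mu$ is a gamma process with scale $\frac12$.
\end{pr}

\begin{proof}
Let $\mu_k$ be the image of $\sigma/2$ under
$\lambda\mapsto(\lambda+2a)/(a\eps^2)$. By Theorem \ref{t3}, $\mu_k$ is a gamma
process with scale $\frac12$ and some mean $\nu_k$. Since $a^2\eps^3=2$,
$$\tr M_k(z)=\int\frac{\mu_k(dE)}{E-z}-\frac N\eps\,.$$
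Pointwise convergence of Herglotz functions implies vague convergence of their
measures. So $\mu_k\to\mu$ vaguely, almost surely.

For continuous $f\ge0$ of compact support, we conclude that
$$2\int\log(1+f/2)\,d\nu_k\ \to\ -\log\Ex\,e^{-\mu(f)}<\infty .$$
Every continuous nonnegative function of compact support has the form
$\log(1+f/2)$. Hence $\nu_k$ converges vaguely to a locally finite measure
$\nu$, and \eqref{gam} holds for $\mu$.
\end{proof}

From now on, $\nu$ denotes the mean of $\mu$. Since $\int d\mu/(1+E^2)$ is
almost surely finite, \eqref{gam} shows that $\int d\nu/(1+E^2)<\infty$. For
$f\in L^2(\nu)$, the centered integral $(\mu-\nu)(f)$ is defined as a limit in
mean square. Its variance is $\frac12\nu(|f|^2)$.

\begin{pr}\label{centre}
The mean $\Omega(z)=\Ex\,m(z)$ is finite, and
$$m(z)=\Omega(z)+\int\frac{(\mu-\nu)(dE)}{E-z}\,.$$
Moreover, for a real constant $\alpha$,
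\begin{equation}\label{Om}
\Omega(z)=\alpha+\int\Big(\frac1{E-z}-\frac E{1+E^2}\Big)\,\nu(dE).
\end{equation}
\end{pr}

\begin{proof}
By Lemma \ref{high}, $\alpha_1=0$ in \eqref{herg}. The difference between
$m(z)$ and the centered integral therefore equals the right side of
\eqref{Om}, with a real random variable $\alpha$ which does not depend on $z$.
Take $z=iy$ and let $y\to\infty$. The centered integral tends to zero in mean
square, and $m(iy)+N\omega\sqrt y\to0$. So $\alpha$ is a limit in probability
of deterministic numbers, and is constant.
\end{proof}

\section{The mean measure}\label{s8}

\subsection{One energy}

The drift in \eqref{sde} is half the gradient of
$$S(M)=2z\tr M+\tfrac23\tr M^3 .$$
Averages of holomorphic functions should then be contour integrals against
$e^{S}$. This is the principle of the complex Langevin method \cite{Pa}. It can
be justified here because the diffusion preserves $\mathcal S$.

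\begin{pr}\label{one}
For $\im z>0$ and $s\ge0$,
$$Z(z)\;\Ex\,e^{is\,m(z)}=Z(z+is/2).$$
\end{pr}

\begin{proof}
Choose a smooth function $h\ge1$ on $\R$, equal to $1$ for $x\le0$ and to
$\sqrt3\,x$ for large $x$. Let $\gamma(x)=x+ih(x)$. Consider the cycle
$$\mathcal C=\{\gamma(X)\ :\ X\in\Her\}\subset\mathcal S .$$
On $\mathcal C$, we have $\im M\ge1$ and $\re S(M)\le K-c\|M\|^3$ with $c>0$.

Let $x_i$ be the eigenvalues of $X$. The Jacobian of $X\mapsto\gamma(X)$ equals
$$\prod_i\gamma'(x_i)\prod_{i<j}
\Big(\frac{\gamma(x_j)-\gamma(x_i)}{x_j-x_i}\Big)^\beta .$$
By Weyl's integration formula, $\int_{\mathcal C}e^S\,dM=Z(z)$ for a suitably
normalized holomorphic volume form $dM$.

Let $u_t(M_0)=\Ex\,e^{is\tr Y_t}$, where $Y$ solves \eqref{sde}. By Section
\ref{ric}, $u_t$ is holomorphic on $\mathcal S$ and bounded by 1. By Cauchy's
estimates, its derivatives in $M$ are continuous in $t$ and uniformly bounded
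on $\mathcal C$. The diffusion leaves a fixed neighborhood of its starting
point before time $\delta$ with probability $o(\delta)$. The Markov property
and It\^o's formula therefore give
$$\partial_tu_t=\tfrac12\Delta u_t+\tr\big((z+M^2)\nabla u_t\big)
=\tfrac12\,e^{-S}\dv\big(e^S\,\nabla u_t\big),$$
where all derivatives are holomorphic. By Stokes' theorem,
$\int_{\mathcal C}u_t\,e^S\,dM$ is independent of $t$.

At $t=0$, the integral equals $Z(z+is/2)$. As $t\to\infty$, the function $u_t$
converges pointwise to the constant $\Ex\,e^{is\,m(z)}$ by Lemma \ref{ergo}.
Dominated convergence completes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{t1}}

Differentiating Proposition \ref{one} at $s=0$, we find
\begin{equation}\label{logder}
Z'(z)=2\,\Omega(z)\,Z(z),\qquad\im z>0 .
\end{equation}

The function $Z$ is not identically zero. Indeed, let $z=-\kappa^2$ with
$\kappa\to+\infty$, and let $\gamma$ consist of the negative axis and the ray
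of argument $\pi/3$. On the negative axis, $2zt+\frac23t^3$ has maximum
$\frac43\kappa^3$. On the ray, its real part is at most $-\frac23|t|^3$. The
part of \eqref{Z} with all $t_i$ negative is positive and at least
$\kappa^{-K}e^{4N\kappa^3/3}$. The rest is at most
$\kappa^Ke^{4(N-1)\kappa^3/3}$ in modulus.

By \eqref{Om}, $\Omega$ is holomorphic in the upper half-plane, with
nonnegative imaginary part. So \eqref{logder} shows that $Z$ has no zeros
there. At a real zero, $Z'/Z$ would have a pole with positive residue, and its
imaginary part would be negative just above the pole. Hence $Z$ has no real
zeros.

Thus $\Omega=Z'/2Z$ extends continuously to $\R$. The Stieltjes inversion
formula identifies $\nu$ with the measure in Theorem \ref{t1}. Together with
Proposition \ref{isgam}, this gives the law of $\mu$. The measure $\mu$ is
purely atomic and dominates the matrix spectral measure, so the spectrum is
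pure point. As $\nu$ has no atoms, the points of the Poisson process have
distinct energies. \qed

\subsection{The proof of Theorem \ref{t2}}

By \eqref{logder} and conjugation, $2\Omega$ is the logarithmic derivative of
$Z^\sharp$ in both half-planes. By Proposition \ref{centre} and the Poisson
description of $\mu$,
$$\Ex\exp\Big(it\sum_jc_jm(z_j)\Big)=e^{G(t)},$$
where
$$G(t)=it\sum_jc_j\Omega(z_j)
-2\int\Big[\log\Big(1-\frac{it}2f\Big)+\frac{it}2f\Big]d\nu .$$

For $0\le t\le1$, write
$$1-\frac{it}2f(E)=\prod_j\frac{E-\zeta_j(t)}{E-z_j},\qquad\zeta_j(0)=z_j .$$
The left side has real part 1 on $\R$, so no $\zeta_j(t)$ is real. The roots
may be chosen continuous in $t$ and smooth outside a finite set. Comparison of
the coefficients of $1/E$ at infinity gives
$2\sum\dot\zeta_j=i\sum c_j$. Now
$$G'(t)=i\sum_jc_j\Omega(z_j)+\int\Big[\sum_j\frac{2\dot\zeta_j}{E-\zeta_j}
-\sum_j\frac{ic_j}{E-z_j}\Big]\nu(dE).$$
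The coefficients of the partial fractions in the bracket sum to zero. By
\eqref{Om}, each fraction may be replaced by the corresponding value of
$\Omega$. We obtain
$$G'(t)=2\sum_j\dot\zeta_j\,\Omega(\zeta_j)
=\frac d{dt}\sum_j\log Z^\sharp(\zeta_j(t)).$$
Integration from $0$ to $1$ completes the proof. \qed

\appendix

\section{Two checks}

\subsection{The variance for a band matrix}

Take $\beta=2$, $k=0$, and $V(t)=t^2/2$, so that all entries have variance 1.
Theorem \ref{t3} asserts that the variance of $\tr C^*HC$ equals
$\Ex\tr C^*H^2C$. Row $j$ of $C$ has $r=N+1-j$ random entries. The variance is
$$\Ex\tr(CC^*)^2=\sum_{r=1}^N\big(r(r+1)+2r(N-r)\big)=\sum_{r=1}^Nr(2N+1-r).$$
For $j\le N$, row $j$ of $H$ has $N+j=2N+1-r$ random entries. So
$\Ex\tr C^*H^2C$ is given by the same sum.

\subsection{Coinciding energies}

By Propositions \ref{isgam} and \ref{centre}, the cumulant of $m(z)$ of order
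$r\ge2$ equals
$$(r-1)!\;2^{1-r}\int\frac{\nu(dE)}{(E-z)^r}=2^{1-r}\,\Omega^{(r-1)}(z).$$
Proposition \ref{one}, whose proof does not involve band matrices, gives
$2^{-r}(\log Z)^{(r)}(z)$. The two values agree by \eqref{logder}. This
confirms the scale $\frac12$ independently.

\end{document}
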